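\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Rect}{\mathcal{R}}
\newcommand{\Sq}{\mathcal{S}}

\begin{document}

\title[Robin rectangles and Jensen's inequality]{The Robin Laplacian on rectangles --- extremal theorems from Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given for Laugesen's two sharp bounds on the area-normalized Robin eigenvalues of a rectangle, when the Robin parameter equals $\alpha$ divided by the perimeter. The square is the unique minimizer of the first eigenvalue for each real $\alpha \neq 0$. It is the unique maximizer of the second eigenvalue when $\alpha$ lies in an interval $[\alpha_-,\alpha_+]$, and for all other $\alpha$ the supremum is approached by degenerating rectangles.

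The proofs rest on two convexity properties of the first Robin eigenvalue $\mu_1(y)$ of an interval with parameter $y$: the quotient $\mu_1(y)/y$ is convex for $y>0$, and its reciprocal is convex for all $y$. Each property takes a few lines to establish.
\end{abstract}

\maketitle

\section{\bf Introduction}
\label{intro}

Two extremal theorems for Robin rectangles are reproved here in full, including negative parameters, equality cases and sharp thresholds. The main tool is Jensen's inequality with two points.

Write $\lambda_1(\Omega;\beta) < \lambda_2(\Omega;\beta) \leq \cdots$ for the eigenvalues of
\[
\begin{split}
- \Delta u & = \lambda u \quad \text{in $\Omega$,} \\
\frac{\partial u}{\partial\nu} + \beta u & = 0 \ \ \quad \text{on $\partial \Omega$,}
\end{split}
\]
where $\beta \in \R$. For $\beta>0$, the ball has the lowest first eigenvalue among domains of its volume, by theorems of Bossel \cite{B86} and Daners \cite{D06}. For a planar domain with area $A$ and perimeter $L$, it is natural to take $\beta=\alpha/L$, because $\lambda_k(\Omega;\alpha/L)A$ is then unchanged by dilations. Freitas and Laugesen \cite{FL20} proved that the disk maximizes this quantity among simply connected domains, when $k=2$ and $|\alpha| \leq 2\pi$.

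\subsection*{Overview of results}
For rectangles, Laugesen \cite{L19} solved the length-scaled problems for every real $\alpha$. The hardest theorems of that paper assert:
\begin{itemize}
\item the square minimizes $\lambda_1(\Rect;\alpha/L)A$ (Theorem~\ref{first} below),
\item the square maximizes $\lambda_2(\Rect;\alpha/L)A$ exactly when $\alpha_- \leq \alpha \leq \alpha_+$, and otherwise the degenerate rectangle is extremal (Theorem~\ref{second}).
\end{itemize}
These two theorems are our subject. The fixed-parameter results of \cite{L19} are not treated.

The original proofs follow the eigenvalue along a family of rectangles of fixed perimeter, and find where it is monotone, convex or concave. That approach requires a series of first and second derivative estimates for four inverse transcendental functions \cite[Lemmas 4.2, 4.7, 4.9--4.11]{L19}, and for the second eigenvalue it splits the $\alpha$-axis into six ranges. We know of no other proof in the literature.

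Here each rectangle is compared directly with the square. The estimates of \cite{L19} are replaced by Lemma~\ref{convex}, which says that a certain function $\phi$ and its reciprocal are both convex. Convexity of $\phi$ handles both theorems for $\alpha>0$, and convexity of $1/\phi$ handles both for $\alpha<0$. No derivative has to be computed, and we need not determine along which edge the second eigenfunction oscillates. The only outside results used are the partial fraction expansions of $\tan$ and $\cot$, Sturm's oscillation theorem, and separation of variables.

Some ingredients have appeared before. For fixed $\beta>0$, Freitas and Kennedy \cite{FK21} showed that the square minimizes the first eigenvalue among rectangles of given area, and Keady and Wiwatanapataphee \cite{KW18} treated boxes in all dimensions. The latter authors used a Stieltjes integral for the arctangent to show that the first eigenvalue of an interval is convex in the reciprocal of the length. Lemma~\ref{convex}(i) is their result in a different normalization, and our proof uses the same integral. The facts in Lemmas~\ref{basic} and~\ref{interval} are standard or can be found in \cite{L19}, as can the idea of locating $\alpha_\pm$ by concavity; we reprove what we need. The weights used for the first eigenvalue when $\alpha<0$ occur, for another purpose, in recent work of Dai and Sun \cite{DS26} on the spectral ratio. The contributions of this note are the use of Lemma~\ref{convex}(ii) and the comparison arguments in Section~\ref{proofs}.

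\section{\bf Optimal rectangles for low Robin eigenvalues}
\label{optimal}

Let $\Rect$ be a rectangle and $\Sq$ a square. In an expression such as $\lambda_k(\Rect;\alpha/L)A$, the perimeter and area are those of the domain in question. Denote the values for the square by
\[
\Lambda_k(\alpha) = \lambda_k(\Sq;\alpha/L)A , \qquad k=1,2 .
\]

\subsection*{First Robin eigenvalue}
The lower bound has the same direction for both signs of $\alpha$. The value $\alpha=0$ is excluded because the first eigenvalue then vanishes for all rectangles.

\begin{theorem}[Length-scaled lower bound on the first eigenvalue; {\cite[Theorem 3.2]{L19}}] \label{first}
For each real $\alpha \neq 0$ and each rectangle $\Rect$,
\[
\lambda_1(\Rect;\alpha/L)A \geq \Lambda_1(\alpha) ,
\]
with equality if and only if $\Rect$ is a square.
\end{theorem}

For $\alpha>0$ the proof works in every dimension, as remarked in Section~\ref{proofs}.

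\subsection*{Second Robin eigenvalue}
The equation $\Lambda_2(\alpha)=\alpha$ will be shown to have exactly two roots, $\alpha_-<0<\alpha_+$. Their numerical values, which play no role in the proof, are $\alpha_- \simeq -9.3885$ and $\alpha_+ \simeq 33.2054$.

\begin{theorem}[Length-scaled upper bound on the second eigenvalue; {\cite[Theorem 3.6]{L19}}] \label{second}
Let $\Rect$ be a rectangle.

\noindent (i) For $\alpha_- \leq \alpha \leq \alpha_+$ one has $\lambda_2(\Rect;\alpha/L)A \leq \Lambda_2(\alpha)$, with equality if and only if $\Rect$ is a square.

\noindent (ii) For all other real $\alpha$ one has $\lambda_2(\Rect;\alpha/L)A < \alpha$. This bound is sharp: the left side tends to $\alpha$ as the aspect ratio of $\Rect$ tends to infinity.
\end{theorem}

We will obtain both parts from the single estimate
\begin{equation} \label{quant}
\lambda_2(\Rect;\alpha/L)A - \alpha < \frac{16A}{L^2} \max \big\{ \Lambda_2(\alpha)-\alpha , \, 0 \big\} ,
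\end{equation}
which holds for every $\alpha \in \R$ and every nonsquare rectangle. Since $16A/L^2<1$ for such rectangles, \eqref{quant} improves on part (i) when $\alpha_- < \alpha < \alpha_+$.

\section{\bf Monotonicity and convexity lemmas}
\label{lemmas}

The classical partial fraction expansions say that
\begin{align*}
T(z) & = \sqrt{z} \tan \sqrt{z} = \sum_{j=1}^\infty \frac{2z}{(j-\frac12)^2\pi^2 - z} , && z < \pi^2/4 , \\
C(z) & = \sqrt{z} \cot \sqrt{z} = 1 - \sum_{j=1}^\infty \frac{2z}{j^2\pi^2 - z} , && z < \pi^2 .
\end{align*}
For $z=-x^2$, these functions equal $-x\tanh x$ and $x \coth x$. Every summand is strictly increasing and convex in $z$. Hence $T$ and $-C$ are strictly increasing and convex, and each maps its domain onto $\R$. Their inverses
\[
\mu_1 = T^{-1} , \qquad \mu_2 = (-C)^{-1} ,
\]
are therefore \emph{strictly increasing and concave} on $\R$. Both are less than $\pi^2$, and
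\[
\mu_1(0)=0 , \qquad \mu_2(0)=\pi^2/4 , \qquad \mu_2(-1)=0 .
\]

Define $\phi(y) = C(\mu_1(y))$ for $y \in \R$. Because $T(z)C(z)=z$, we have
\[
\mu_1(y) = y \phi(y) .
\]

\begin{lemma}[Monotonicity] \label{basic}
The function $\phi$ is positive, continuous and strictly decreasing, with $\phi(0)=1$. For $y<0$, the ratio $\phi(y)/|y|$ strictly decreases as $|y|$ increases, and
\begin{equation} \label{bounds}
|y| < \phi(y) < 1+|y| .
\end{equation}
\end{lemma}

\begin{proof}
The first sentence holds because $\mu_1$ is continuous and strictly increasing, while $C$ is positive, continuous and strictly decreasing on $(-\infty,\pi^2/4)$. For $y<0$, write $|y|=x\tanh x$ with $x>0$, so that $x$ increases with $|y|$ and $\phi(y)=x \coth x$. Then $\phi(y)/|y|=\coth^2 x$, and $\phi(y)-|y| = 2x/\sinh 2x \in (0,1)$.
\end{proof}

\begin{lemma}[Convexity] \label{convex}
(i) $\phi$ is convex on $[0,\infty)$. (ii) $1/\phi$ is convex on $\R$.
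\end{lemma}

\begin{proof}
(i) If $y=x\tan x$ with $0<x<\pi/2$, then $\phi(y)=x\cot x$ and $y/\phi(y)=\tan^2 x$. Hence
\[
\int_0^1 \frac{dt}{\phi(y)+yt^2} = \frac{1}{\phi(y)} \, \frac{\arctan(\tan x)}{\tan x} = 1 ,
\]
and the integral equals $1$ at $y=0$ too. Let $(\bar{y},\bar{\phi})$ be a convex combination of two points on the graph of $\phi$ over $[0,\infty)$. Convexity of $u \mapsto 1/u$ gives
\[
\int_0^1 \frac{dt}{\bar{\phi}+\bar{y}t^2} \leq 1 = \int_0^1 \frac{dt}{\phi(\bar{y})+\bar{y}t^2} ,
\]
and so $\bar{\phi} \geq \phi(\bar{y})$.

(ii) Fix $y_0$, and let $a-bz$ be the tangent line to the concave function $C$ at $z=\mu_1(y_0)$. Then $C(z) \leq a-bz$ for all $z<\pi^2$, and in particular $a \geq C(0)=1$. Choosing $z=\mu_1(y)=y\phi(y)$ gives $\phi(y) \leq a - by\phi(y)$, that is,
\[
\frac{1}{\phi(y)} \geq \frac{1+by}{a} , \qquad y \in \R ,
\]
with equality at $y_0$. Thus $1/\phi$ has a supporting line at every point.
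\end{proof}

\subsection*{Definition of $\alpha_\pm$}
The function
\[
D(\beta) = \mu_1(\beta)+\mu_2(\beta)-2\beta
\]
is concave, with $D(0)>0$. It tends to $-\infty$ as $\beta \to \pm\infty$, because $\mu_1,\mu_2<\pi^2$ and because $\mu_1(\beta)<-\beta^2$ for $\beta<0$ by \eqref{bounds}. Hence $D$ has exactly two zeros $\beta_-<0<\beta_+$. It is positive between them and negative outside $[\beta_-,\beta_+]$. Put $\alpha_\pm = 8\beta_\pm$.

Notice $\beta_-<-1$, since $D(-1)=2-\phi(-1)>0$ by \eqref{bounds}. Thus $\alpha_\pm$ are the roots of $x_1^2+x_2^2=|\alpha|/4$, where
\[
\begin{cases}
x_1 \tan x_1 = -x_2 \cot x_2 = \alpha/8 , \quad 0<x_1<\pi/2<x_2<\pi , & \text{for $\alpha_+$,} \\
x_1 \tanh x_1 = x_2 \coth x_2 = |\alpha|/8 , & \text{for $\alpha_-$.}
\end{cases}
\]
These are the equations that define $\alpha_\pm$ in \cite[Section 4]{L19}.

\section{\bf The first and second Robin eigenvalues of intervals and rectangles}
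\label{identifying}

Let $\I(t)=(-t,t)$. We use Sturm's oscillation theorem in the following form: the Robin eigenvalues of an interval are simple, and the $k$th eigenfunction has exactly $k-1$ interior zeros \cite[Chapter 8]{CL55}.

\begin{lemma}[Intervals] \label{interval}
For $\beta \in \R$ and $t>0$,
\[
\lambda_1(\I(t);\beta) = \frac{\mu_1(\beta t)}{t^2} = \frac{\beta \phi(\beta t)}{t} , \qquad \lambda_2(\I(t);\beta) = \frac{\mu_2(\beta t)}{t^2} .
\]
The second eigenvalue is strictly decreasing in $t$.
\end{lemma}

\begin{proof}
For the formulas we may take $t=1$, by scaling. With $\mu_k=\mu_k(\beta)$, the functions $\cos(\sqrt{\mu_1}\,x)$ and $\sin(\sqrt{\mu_2}\,x)/\sqrt{\mu_2}$ satisfy the Robin condition at $x=\pm 1$, since $T(\mu_1)=\beta=-C(\mu_2)$. (The second function means $x$ if $\mu_2=0$.) The first has no zeros in $(-1,1)$ and the second has exactly one, because $\mu_1<\pi^2/4$ and $\mu_2<\pi^2$. So they are the first two eigenfunctions.

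Next, $\lambda=\lambda_2(\I(t);\beta)$ solves $C(\lambda t^2)/t=-\beta$. The left side equals $\kappa \cot \kappa t$, $1/t$ or $\kappa \coth \kappa t$ according as $\lambda=\kappa^2$, $0$ or $-\kappa^2$. On the region $\lambda t^2<\pi^2$ it is therefore strictly decreasing in $t$, as well as in $\lambda$. Hence $\lambda$ must decrease strictly when $t$ increases.
\end{proof}

By scale invariance, it is enough to consider the rectangles
\[
\Rect = \I(p) \times \I(q) , \qquad p=1-s , \quad q=1+s , \quad 0 \leq s < 1 .
\]
They have $L=8$ and $A=4pq$, and the square corresponds to $s=0$. From now on, $\beta=\alpha/L=\alpha/8$.

\begin{lemma}[Rectangles] \label{rectangle}
One has
\begin{align}
\lambda_1(\Rect;\beta)A & = \alpha M , & M & = \frac{q}{2} \, \phi(\beta p) + \frac{p}{2} \, \phi(\beta q) , \label{M} \\
\lambda_2(\Rect;\beta)A - \alpha & \leq 4pq F(s) , & F(s) & = \beta \, \frac{\phi(\beta p)-1}{p} + \frac{\mu_2(\beta q)}{q^2} - \frac{\beta}{q} , \label{F}
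\end{align}
with equality in \eqref{F} when $s=0$. In particular,
\begin{equation} \label{square}
\Lambda_1(\alpha) = \alpha\phi(\beta) , \qquad \Lambda_2(\alpha)-\alpha = 4F(0) = 4D(\beta) .
\end{equation}
\end{lemma}

\begin{proof}
The spectrum of $\Rect$ consists of the sums $\lambda_j(\I(p);\beta)+\lambda_k(\I(q);\beta)$, by separation of variables. The first eigenvalue has $j=k=1$. The second is at most the sum with $j=1$ and $k=2$, and equals that sum if $p=q$. Now substitute from Lemma~\ref{interval}, and for \eqref{F} use that $\alpha = 4pq(\beta/p+\beta/q)$.
\end{proof}

\section{\bf Proofs of main theorems}
\label{proofs}

\begin{proof}[\bf Proof of Theorem~\ref{first}]
Suppose $0<s<1$. By \eqref{M} and \eqref{square}, we must show $\alpha M > \alpha\phi(\beta)$.

\smallskip
(i) Let $\alpha>0$. The weights $q/2$ and $p/2$ add up to $1$, and $pq<1$. Since $\phi$ is convex on $[0,\infty)$ and strictly decreasing,
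\[
M \geq \phi(\beta pq) > \phi(\beta) .
\]

\smallskip
(ii) Let $\alpha<0$. This time use the weights
\[
\theta = \frac{q\phi(\beta p)}{2M} , \qquad 1-\theta = \frac{p\phi(\beta q)}{2M} .
\]
Lemma~\ref{basic} gives $\phi(\beta p)/p > \phi(\beta q)/q$. Thus $\theta>1/2$, and the weighted mean $m=\theta p+(1-\theta)q$ is less than $1$. By convexity of $1/\phi$,
\[
\frac{1}{M} = \frac{\theta}{\phi(\beta p)} + \frac{1-\theta}{\phi(\beta q)} \geq \frac{1}{\phi(\beta m)} .
\]
Since $\beta m>\beta$, we conclude $M \leq \phi(\beta m)<\phi(\beta)$. Multiplying by $\alpha<0$ finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{second}]
Step 1. We prove that
\begin{equation} \label{key}
F(s) < \max \{ F(0) , 0 \} , \qquad 0<s<1 .
\end{equation}
In both cases below, Lemma~\ref{convex} is applied at the point $\beta p = s \cdot 0 + p \cdot \beta$.

\smallskip
(i) Let $\beta \geq 0$. Convexity of $\phi$ gives $\phi(\beta p) \leq s+p\phi(\beta)$. Since also $\phi(\beta) \leq 1$ and $q>1$,
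\[
\beta \, \frac{\phi(\beta p)-1}{p} \leq \beta \big( \phi(\beta)-1 \big) \leq \frac{\beta \big( \phi(\beta)-1 \big)}{q} = \frac{\mu_1(\beta)-\beta}{q} .
\]
Concavity of $\mu_2$ gives
\[
\mu_2(\beta) \geq \frac{1}{q} \, \mu_2(\beta q) + \frac{s}{q} \, \mu_2(0) > \frac{\mu_2(\beta q)}{q} .
\]
Inserting these two bounds into the definition of $F$, we find $F(s)<F(0)/q$, which implies \eqref{key}.

\smallskip
(ii) Let $\beta<0$, and put $d=\phi(\beta)-1>0$. Convexity of $1/\phi$ gives
\[
\frac{1}{\phi(\beta p)} \leq s+\frac{p}{1+d} = \frac{1+sd}{1+d} , \qquad \text{so that} \qquad \frac{\phi(\beta p)-1}{p} \geq \frac{d}{1+sd} .
\]
Further, $\mu_2(\beta q)/q^2<\mu_2(\beta)$ by the monotonicity in Lemma~\ref{interval}. Therefore
\[
F(s) < \mu_2(\beta) + |\beta| \Big( \frac{1}{1+s} - \frac{d}{1+sd} \Big) = \mu_2(\beta) + \frac{|\beta|(1-d)}{(1+s)(1+sd)} .
\]
If $d \leq 1$, the right side is at most $\mu_2(\beta)+|\beta|(1-d)=F(0)$. If $d>1$, then $|\beta|>1$ by \eqref{bounds}, and the right side is less than $\mu_2(\beta)<\mu_2(-1)=0$. Either way \eqref{key} holds.

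\smallskip
Step 2. Because $pq=16A/L^2$, combining \eqref{key} with \eqref{F} and \eqref{square} proves estimate \eqref{quant} for nonsquare rectangles. Recall that $\Lambda_2(\alpha)-\alpha=4D(\alpha/8)$ vanishes only at $\alpha_\pm$, is nonnegative on $[\alpha_-,\alpha_+]$, and is negative elsewhere.

Thus for $\alpha \in [\alpha_-,\alpha_+]$, endpoints included, \eqref{quant} gives $\lambda_2(\Rect;\alpha/L)A<\Lambda_2(\alpha)$ whenever $\Rect$ is not a square. For the other values of $\alpha$ it gives $\lambda_2(\Rect;\alpha/L)A<\alpha$, and the square satisfies this inequality too.

Lastly, let the rectangle degenerate, meaning $p \to 0$ and $q \to 2$. Then $M \to 1$ and $pF(s) \to 0$, since $\phi(0)=1$. From
\[
\alpha M = \lambda_1(\Rect;\beta)A \leq \lambda_2(\Rect;\beta)A \leq \alpha + 4pqF(s)
\]
we conclude that $\lambda_2(\Rect;\beta)A \to \alpha$.
\end{proof}

\begin{remark}[Higher dimensions]
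After Theorem 3.2 in \cite{L19}, Laugesen asks whether the cube minimizes $\lambda_1(\mathcal{B};\alpha V^{1-2/n}/S)V^{2/n}$ among boxes $\mathcal{B} \subset \R^n$, where $V$ and $S$ denote volume and surface area. For $\alpha>0$, part (i) of the proof of Theorem~\ref{first} shows that it does.

Indeed, scale $\mathcal{B}=\I(w_1) \times \dots \times \I(w_n)$ so that $w_1 \cdots w_n=1$, and let $\sigma$ be the average of the numbers $1/w_j$. Then $\sigma \geq 1$, with equality only for the cube. Here $V=2^n$ and $S=n\sigma V$, so the Robin parameter is $\beta=\alpha/(4n\sigma)$. Jensen's inequality with weights $1/(n\sigma w_j)$ gives
\[
\lambda_1(\mathcal{B};\beta)V^{2/n} = \alpha \sum_{j=1}^n \frac{\phi(\beta w_j)}{n\sigma w_j} \geq \alpha \, \phi\Big( \frac{\alpha}{4n\sigma^2} \Big) \geq \alpha \, \phi\Big( \frac{\alpha}{4n} \Big) .
\]
Equality holds throughout for the cube and for no other box. We make no claim for $\alpha<0$ when $n \geq 3$.
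\end{remark}

\end{document}
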